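\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bG}{\mathbf{\Gamma}}

\begin{document}

\title[A majorant for the non-cutoff Boltzmann equation]
{A short proof of the Gelfand-Shilov smoothing effect for the radially
symmetric Boltzmann equation with Shubin class initial datum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Li and Xu on the homogeneous non-cutoff
Boltzmann equation with Maxwellian molecules: a small radial fluctuation in the
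Shubin space $Q^{-3/2-\alpha}$, $0<\alpha<2s$, generates a global solution, which
decays exponentially and is in a Gelfand-Shilov class at every positive time.
Instead of using the energy method, we bound each Laguerre coefficient of the
solution by a constant times a decaying exponential. One convolution inequality
controls the sequence of these constants, and existence, decay and smoothing
follow together.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

This paper is about the Cauchy problem
\begin{equation}\label{boltz}
\partial_t f=Q(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
for the velocity distribution $f(t,v)$, $t\ge0$, $v\in\R^3$, of a homogeneous gas
of Maxwellian molecules. Here
\[
Q(F,G)(v)=\int_{\R^3}\int_{\mathbb S^2}
b\Big(\frac{v-v_*}{|v-v_*|}\cdot\sigma\Big)
\big(F(v_*')G(v')-F(v_*)G(v)\big)\,d\sigma\,dv_*,
\]
with $v'=\frac12(v+v_*+|v-v_*|\sigma)$ and $v_*'=v+v_*-v'$. The kernel $b\ge0$ is
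supported in $[0,1]$. We assume that, for some $0<s<1$, the even function
$\beta(\theta)=2\pi b(\cos2\theta)|\sin2\theta|$ behaves like $|\theta|^{-1-2s}$,
in the sense that
\begin{equation}\label{beta}
\beta(\theta)\lesssim\theta^{-1-2s}\ \text{ on }\ ]0,\tfrac\pi4],\qquad
\beta(\theta)\gtrsim\theta^{-1-2s}\ \text{ for small }\theta>0 .
\end{equation}
This is the hypothesis of \cite{LX}, where the upper bound is likewise used on
the whole interval (see the proof of Lemma 3.1 there). We write $A\lesssim B$ if
$A\le CB$ with $C$ depending only on $b$ and on fixed exponents, and
$A\approx B$ if $A\lesssim B\lesssim A$.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. The substitution $f=\mu+\sqrt\mu\,g$ turns
\eqref{boltz} into
\begin{equation}\label{eq}
\partial_tg+\cL g=\bG(g,g),\qquad g|_{t=0}=g^0,
\end{equation}
where
\[
\bG(g,h)=\mu^{-1/2}Q(\sqrt\mu\,g,\sqrt\mu\,h),\qquad
\cL g=-\bG(g,\sqrt\mu)-\bG(\sqrt\mu,g).
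\]
The collision invariants form the space
$\cN=\sqrt\mu\,\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$.

Regularity will be measured with the harmonic oscillator
$\cH=-\Delta+\frac{|v|^2}4$. For $\tau\in\R$, the Shubin space $Q^\tau(\R^3)$
consists of the tempered distributions $u$ with
\[
\|u\|_{Q^\tau}=\|(\cH+1)^{\tau/2}u\|_{L^2}<\infty,
\]
and $Q_r^\tau(\R^3)$ is its radial subspace. For $\nu\ge\frac12$, a smooth function
$u$ is in the Gelfand-Shilov space $S^\nu_\nu(\R^3)$ if there is $A>0$ such that
$\|v^p\partial^qu\|_{L^\infty}\le A^{1+|p|+|q|}(p!\,q!)^\nu$ for all
multi-indices $p,q$.

Lerner, Morimoto, Pravda-Starov and Xu \cite{LMPX} showed that \eqref{eq}
instantly regularizes small radial $L^2$ data into $S^{1/(2s)}_{1/(2s)}$, and
Glangetas, Li and Xu \cite{GLX} removed the symmetry assumption. Li and Xu then
extended the radial result to distributions. We give a new proof of their
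theorem, which reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{LX}}]\label{main}
Assume \eqref{beta} and let $0<\alpha<2s$. There are $\varepsilon_0,c_0,C>0$ with
the following property. If $g^0\in Q_r^{-\frac32-\alpha}(\R^3)\cap\cN^\perp$ and
$\|g^0\|^2_{Q^{-3/2-\alpha}}\le\varepsilon_0$, then \eqref{eq} has a global radial
weak solution $g\in L^\infty([0,+\infty[;Q_r^{-\frac32-\alpha}(\R^3))$, and for
all $t\ge0$
\begin{equation}\label{decay}
\big\|e^{c_0t\cH^s}\cH^{-\frac34-\frac\alpha2}g(t)\big\|_{L^2}
\le Ce^{-\frac{\lambda_2}4t}\|g^0\|_{Q^{-3/2-\alpha}},
\end{equation}
where
$\lambda_2=\int_{-\pi/4}^{\pi/4}\beta(\theta)(1-\sin^4\theta-\cos^4\theta)\,d\theta>0$.
In particular, $g(t)\in S^{1/(2s)}_{1/(2s)}(\R^3)$ for every $t>0$.
\end{theorem}

\begin{remark}
The proof also shows that $g$ is continuous in time with values in
$Q^{-3/2-\alpha}$, and that $\bG$ loses only $2s$ Shubin derivatives on
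$Q_r^{-3/2-\alpha}\cap\cN^\perp$. The loss in \cite[Corollary 4.2]{LX} exceeds
$2s+1$.
\end{remark}

The proof in \cite{LX}, the only earlier one that we know, follows the energy
method of \cite{LMPX,GLX}. It estimates weighted square sums of the collision
coefficients and deduces trilinear estimates, with and without exponential
weights. It then proves an energy-dissipation inequality for a truncated equation
and passes to the limit in the weak formulation. We replace these steps by a
bound on each Laguerre coefficient,
\[
|g_n(t)|\le M_ne^{-\rho_nt},\qquad
\rho_n=\tfrac{\lambda_2}4+c_0(2n+\tfrac32)^s ,
\]
where the numbers $M_n$ are given by a recursion in which time does not appear.
The collision coefficients are $O(n^sk^{-1-s})$, and Duhamel's formula divides
them by the eigenvalue $\lambda_n\approx n^s$. What is left is an ordinary
convolution, which is estimated in one line.

The ingredients have the following origins. The triangular system for the
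Laguerre coefficients is classical, and so is the idea of estimating them
recursively to prove that the series converges; see Bobylev \cite{B75,B84},
Barnsley and Cornille \cite{BC}, Cornille and Gervois \cite{CG}, and Ernst
\cite{E}. The estimates of Lemma \ref{coef} are known as well. In another
normalization, the first is obtained from the same Beta integral in the proof of
\cite[Lemma 3.1]{LX}, after \cite{LMPX}; for the second see \cite{LMPX0}. We
prove both, and we also derive the triangular system. Subadditive exponential
weights and induction on the number of modes are used in \cite{LMPX,LX}.
Taking the supremum in time frequency by frequency, before any summation, is
borrowed from the theory of the Navier-Stokes equations \cite{CL,LS}, where such
weights are also standard \cite{FT}. Our contribution is the observation that
this device makes the energy method unnecessary in the whole range $0<\alpha<2s$.

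Section \ref{S2} reduces \eqref{eq} to the triangular system. Section \ref{S3}
proves the convolution inequality, Section \ref{S4} constructs the majorant
$(M_n)$, and Section \ref{S5} deduces the theorem. We quote without proof only
Bobylev's formula, classical properties of the Laguerre polynomials and of the
Gamma function, and the facts on function spaces recalled in Section \ref{app}.

\section{Preliminary}\label{S2}

\noindent{\bf The Laguerre basis.}
The only asymptotic formula we need is
\begin{equation}\label{euler}
\Gamma(n+a)/n!\approx n^{a-1}\qquad(n\ge1,\ a>-1\text{ fixed}).
\end{equation}
Let $L_n^{(1/2)}$ be the Laguerre polynomials and put
$\psi_n=L_n^{(1/2)}(|v|^2/2)\sqrt\mu$, so that $\psi_0=\sqrt\mu$. These functions
form an orthogonal basis of the radial part of $L^2(\R^3)$, and
\[
\cH\psi_n=(2n+\tfrac32)\psi_n,\qquad
\|\psi_n\|_{L^2}^2=\frac{\Gamma(n+\frac32)}{\Gamma(\frac32)\,n!}\approx(n+1)^{1/2}.
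\]
We leave them unnormalized, and write a radial distribution as
$g=\sum g_n\psi_n$. The condition $g\in\cN^\perp$ means that $g_0=g_1=0$. Hence the
spaces
\[
X=Q_r^{-\frac32-\alpha}(\R^3)\cap\cN^\perp,\qquad
Y=Q_r^{-\frac32-\alpha-2s}(\R^3)\cap\cN^\perp
\]
have the equivalent norms
\[
\|g\|_X^2=\sum_{n\ge2}n^{-1-\alpha}|g_n|^2,\qquad
\|g\|_Y^2=\sum_{n\ge2}n^{-1-\alpha-2s}|g_n|^2,
\]
and $\|g\|_X\approx\|\cH^{-\frac34-\frac\alpha2}g\|_{L^2}$ on $X$.

\smallskip
\noindent{\bf The collision operators in this basis.}
For radial Schwartz functions $F,G$, Bobylev's formula (\cite{B75}; see also
\cite[Appendix]{ADVW}), written in the variable $x=\sin^2\theta$, states that
\begin{equation}\label{bob}
\widehat{Q(F,G)}(\xi)=\int_0^{1/2}
\Big[\widehat F(\sqrt x\,\xi)\,\widehat G(\sqrt{1-x}\,\xi)
-\widehat F(0)\,\widehat G(\xi)\Big]w(x)\,dx .
\end{equation}
Here $\widehat F(\xi)=\int e^{-iv\cdot\xi}F(v)\,dv$ and $w(x)=4\pi b(1-2x)$, so
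that $w(x)\,dx=2\beta(\theta)\,d\theta$. By \eqref{beta}, there is
$0<\delta\le\frac12$ such that
\begin{equation}\label{w}
w(x)\lesssim x^{-1-s}\ \text{ on }\ ]0,\tfrac12],\qquad
w(x)\gtrsim x^{-1-s}\ \text{ on }\ ]0,\delta].
\end{equation}

The generating function $\sum_nL_n^{(1/2)}(y)r^n=(1-r)^{-3/2}e^{-ry/(1-r)}$,
$|r|<1$, shows that $\sum_nr^n\sqrt\mu\,\psi_n$ is the centered Gaussian density
of covariance $(1-r)I$. Its Fourier transform is $e^{-(1-r)z}$, with
$z=|\xi|^2/2$. Differentiating at $r=0$ gives
$\widehat{\sqrt\mu\,\psi_n}=e^{-z}z^n/n!$. Inserting this in \eqref{bob}, we get,
for $k,l\ge0$,
\[
\bG(\psi_k,\psi_l)=\gamma_{k,l}\,\psi_{k+l},\qquad
\gamma_{k,l}=\int_0^{1/2}\Big[\binom{k+l}kx^k(1-x)^l-\mathbf 1_{k=0}\Big]w(x)\,dx .
\]
In particular, for $n\ge2$,
\[
\cL\psi_n=\lambda_n\psi_n,\qquad
\lambda_n=\int_0^{1/2}\big[1-x^n-(1-x)^n\big]w(x)\,dx .
\]
The sequence $(\lambda_n)$ is increasing, and $\lambda_2>0$ is the constant of
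Theorem \ref{main}.

As in \cite{LX}, the operators act on distributions $g,h\in X$ through their
coefficients:
\begin{equation}\label{ops}
(\cL g)_n=\lambda_ng_n,\qquad \bG(g,h)_n=\sum_{k+l=n}\gamma_{k,l}\,g_kh_l .
\end{equation}
In every sum over $k+l=n$ it is understood that $k,l\ge2$. Proposition \ref{bil}
will show that these are the continuous extensions of $\cL$ and $\bG$ from finite
Laguerre sums.

\smallskip
\noindent{\bf The formal solution.}
Let $g^0\in X$. By \eqref{ops}, the problem \eqref{eq} becomes
\begin{equation}\label{ode}
g_n'+\lambda_ng_n=\sum_{k+l=n}\gamma_{k,l}\,g_kg_l,\qquad
g_n(0)=g_n^0\qquad(n\ge2).
\end{equation}
The sum involves only indices smaller than $n$, and is empty for $n=2,3$. So
\eqref{ode} has exactly one solution on $[0,+\infty[$, given recursively by
\begin{equation}\label{duh}
g_n(t)=e^{-\lambda_nt}g_n^0+\sum_{k+l=n}\gamma_{k,l}
\int_0^te^{-\lambda_n(t-\tau)}g_k(\tau)g_l(\tau)\,d\tau .
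\end{equation}

\section{The bilinear estimate for the Boltzmann operator}\label{S3}

\begin{lemma}\label{coef}
For $k,l\ge1$ and $n=k+l$,
\[
0\le\gamma_{k,l}\lesssim n^sk^{-1-s},\qquad \lambda_n\approx n^s .
\]
\end{lemma}

\begin{proof}
By \eqref{w}, the Beta integral and \eqref{euler},
\[
0\le\gamma_{k,l}\lesssim\binom nk\int_0^1x^{k-1-s}(1-x)^l\,dx
=\frac{\Gamma(k-s)}{k!}\,\frac{n!}{\Gamma(n+1-s)}\approx k^{-1-s}n^s .
\]
The binomial theorem then gives
$\lambda_n=\sum_{k=1}^{n-1}\gamma_{k,n-k}\lesssim n^s$. Finally,
$(1-x)^{n-1}\ge1-nx\ge\frac12$ for $0\le x\le\delta/n$, so
\[
\lambda_n\ge\gamma_{1,n-1}\gtrsim n\int_0^{\delta/n}x^{-s}\,dx\approx n^s .
\qedhere
\]
\end{proof}

\begin{proposition}\label{bil}
Let $0<\alpha<2s$. Then $\cL:X\to Y$ is an isomorphism, and there is $K>0$ such
that
\begin{equation}\label{K}
\|\cL^{-1}\bG(g,h)\|_X\le K\|g\|_X\|h\|_X\qquad(g,h\in X).
\end{equation}
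In particular, $\bG:X\times X\to Y$ is continuous.
\end{proposition}

\begin{proof}
The first assertion follows from $\lambda_n\approx n^s$. Put $h_j=0$ for $j<2$.
By Lemma \ref{coef},
\[
\lambda_n^{-1}|\bG(g,h)_n|\lesssim\sum_{k\ge2}k^{-1-s}|g_k|\,|h_{n-k}| .
\]
Since the weight $n^{-1-\alpha}$ decreases, each shifted sequence $(|h_{n-k}|)_n$
has $X$-norm at most $\|h\|_X$. The triangle and Cauchy-Schwarz inequalities give
\[
\|\cL^{-1}\bG(g,h)\|_X\lesssim\sum_{k\ge2}k^{-1-s}|g_k|\,\|h\|_X
\le\Big(\sum_{k\ge2}k^{-1-2s+\alpha}\Big)^{1/2}\|g\|_X\|h\|_X .
\]
The last series converges because $\alpha<2s$.
\end{proof}

\section{A majorant of the formal solution}\label{S4}

By Lemma \ref{coef}, we can fix $c_0>0$ such that
$c_0(2n+\frac32)^s\le\lambda_n/4$ for all $n\ge2$. Set
$\rho_n=\frac{\lambda_2}4+c_0(2n+\frac32)^s$. Since $\lambda_2\le\lambda_n$ and
$0<s<1$,
\begin{equation}\label{rho}
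0<\rho_n\le\lambda_n/2,\qquad \rho_{k+l}\le\rho_k+\rho_l .
\end{equation}
Define nonnegative numbers $M_n$, $n\ge2$, by the recursion
\begin{equation}\label{M}
M_n=|g_n^0|+\frac2{\lambda_n}\sum_{k+l=n}\gamma_{k,l}\,M_kM_l .
\end{equation}

\begin{proposition}\label{maj}
The solution of \eqref{ode} satisfies
\begin{equation}\label{point}
|g_n(t)|\le M_ne^{-\rho_nt}\qquad(n\ge2,\ t\ge0).
\end{equation}
If $8K\|g^0\|_X\le1$, then $M=\sum_{n\ge2}M_n\psi_n$ belongs to $X$, and
$\|M\|_X\le2\|g^0\|_X$.
\end{proposition}

\begin{proof}
Suppose that \eqref{point} holds for all indices smaller than $n$. For $k+l=n$,
\eqref{rho} gives $|g_k(\tau)g_l(\tau)|\le M_kM_le^{-\rho_n\tau}$ and
\[
\int_0^te^{-\lambda_n(t-\tau)}e^{-\rho_n\tau}\,d\tau
\le\frac{e^{-\rho_nt}}{\lambda_n-\rho_n}\le\frac2{\lambda_n}\,e^{-\rho_nt}.
\]
Comparing \eqref{duh} with \eqref{M}, we obtain \eqref{point} for $n$.

Next, let $M^{(N)}=\sum_{n=2}^NM_n\psi_n$, with $M^{(1)}=0$, and suppose that
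$\|M^{(N-1)}\|_X\le2\|g^0\|_X$. For $n\le N$, the last term of \eqref{M} is the
$n$-th coefficient of $2\cL^{-1}\bG(M^{(N-1)},M^{(N-1)})$. So \eqref{K} gives
\[
\|M^{(N)}\|_X\le\|g^0\|_X+2K\|M^{(N-1)}\|_X^2
\le\|g^0\|_X+8K\|g^0\|_X^2\le2\|g^0\|_X .
\]
By induction this bound holds for every $N$, which proves the second assertion.
\end{proof}

\section{Proof of the main theorem}\label{S5}

We use the notion of solution of \cite[Definition 5.1]{LX}. The term in
$\partial_\tau\phi$, which is omitted there, is restored.

\begin{definition}\label{weak}
A weak solution of \eqref{eq} is a function
$g\in C^0([0,+\infty[;\mathscr S'(\R^3))$ with $g(0)=g^0$ such that $\cL g$ and
$\bG(g,g)$ are in $L^2([0,T];\mathscr S'(\R^3))$ for all $T>0$, and
\[
\langle g(t),\phi(t)\rangle-\langle g^0,\phi(0)\rangle
=\int_0^t\big(\langle g,\partial_\tau\phi\rangle
+\langle\bG(g,g)-\cL g,\phi\rangle\big)\,d\tau
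\]
for all $t\ge0$ and all $\phi\in C^1([0,+\infty[;\mathscr S(\R^3))$.
\end{definition}

Choose $\varepsilon_0$ so that $\|g^0\|^2_{Q^{-3/2-\alpha}}\le\varepsilon_0$
implies $8K\|g^0\|_X\le1$. Let $(g_n)$ be the solution of \eqref{ode}, and set
$g(t)=\sum_{n\ge2}g_n(t)\psi_n$.

\smallskip
\noindent{\bf Existence.}
By Proposition \ref{maj}, $|g_n(t)|\le M_n$ with $M\in X$. The series therefore
converges in $X$, uniformly in $t\ge0$, and $g:[0,+\infty[\,\to X$ is bounded and
continuous. By Proposition \ref{bil}, $\cL g$ and $\bG(g,g)$ are continuous with
values in $Y$. The identity
\[
g(t)=g^0+\int_0^t\big(\bG(g,g)-\cL g\big)(\tau)\,d\tau
\]
holds in $Y$, because by \eqref{ode} its two sides have the same coefficients.
Thus $g\in C^1([0,+\infty[;Y)$ solves \eqref{eq}. The product rule, applied to
$\langle g(t),\phi(t)\rangle$, shows that $g$ is a weak solution.

\smallskip
\noindent{\bf Decay and regularity.}
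Inequality \eqref{point} says that the $n$-th coefficient of
$e^{\lambda_2t/4}e^{c_0t\cH^s}g(t)$ has modulus at most $M_n$. Hence
\[
\|e^{c_0t\cH^s}g(t)\|_X\le e^{-\frac{\lambda_2}4t}\|M\|_X
\le2e^{-\frac{\lambda_2}4t}\|g^0\|_X,
\]
which is \eqref{decay}, by the equivalence of norms in Section \ref{S2}. For
$t>0$, the function $y\mapsto y^{\frac34+\frac\alpha2}e^{-c_0ty^s/2}$ is bounded
on $[0,+\infty[$, so \eqref{decay} implies $e^{c_0t\cH^s/2}g(t)\in L^2$. By
\eqref{GS} below, $g(t)\in S^{1/(2s)}_{1/(2s)}(\R^3)$. This proves Theorem
\ref{main}. \qed

\section{Appendix}\label{app}

\noindent{\bf Gelfand-Shilov spaces.}
We used the following standard characterization (see \cite[Theorem 2.1]{GPR}).
For $\nu\ge\frac12$ and $u\in L^2(\R^3)$,
\begin{equation}\label{GS}
u\in S_\nu^\nu(\R^3)\iff
e^{a\cH^{1/(2\nu)}}u\in L^2(\R^3)\ \text{ for some }a>0 .
\end{equation}

\smallskip
\noindent{\bf Shubin spaces.}
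The operator $(\cH+1)^{\tau/2}$ commutes with rotations, so it maps $Q_r^\tau$
isometrically onto the radial part of $L^2$. Thus $(\psi_n)$ is an orthogonal
basis of every $Q_r^\tau$, and
\[
\|g\|_{Q^\tau}^2=\sum_{n\ge0}(2n+\tfrac52)^\tau\|\psi_n\|_{L^2}^2|g_n|^2 .
\]
This gives the equivalent norms of Section \ref{S2}. Also
$\mathscr S=\bigcap_\tau Q^\tau$, with the same topology \cite[\S25]{Sh}, so the
Laguerre series of a radial Schwartz function converges in $\mathscr S$.

\begin{remark}
On Schwartz functions in $X$, and in particular on $g(t)$ for $t>0$, the
operators \eqref{ops} agree with the collision integrals of Section \ref{S1}.
Indeed, $\nabla\widehat F(0)=0$ for radial $F$, and $1-\sqrt{1-x}\le x$. So the
bracket in \eqref{bob} is bounded by
$Cx(1+|\xi|^2)\|\widehat F\|_{W^{2,\infty}}\|\widehat G\|_{W^{1,\infty}}$.
Since $xw(x)$ is integrable, $Q$ is continuous from pairs of radial Schwartz
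functions to $\mathscr S'$, and we may pass to the limit from finite Laguerre
sums.
\end{remark}

\end{document}
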